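\documentclass[11pt, a4paper]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{natbib}
\usepackage[margin = 2.5cm]{geometry}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A short proof of finiteness under the Jeffreys-prior penalty in \\
  binomial-response generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Binomial regression estimates are finite when the likelihood is
  penalized by a positive power of the Jeffreys prior, because the
  determinant of the expected information vanishes as the parameter
  diverges. This theorem of Kosmidis and Firth is proved here in a few
  lines, by evaluating the quadratic form of the information matrix at
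  the parameter vector itself. The argument is uniform over directions
  of divergence and covers every link function whose working weight
  vanishes at infinity. It uses no expansion into minors and no
  partition of the observations. For logistic regression, the same
  calculation shows that the penalty is largest at the origin, and
  gives a bound on the fitted linear predictors that depends only on
  the number of trials and the power of the prior. \\
  \noindent Keywords: \textit{bias reduction}; \textit{data separation};
  \textit{logit}; \textit{penalized likelihood}; \textit{Rayleigh
    quotient}; \textit{working weight}
\end{abstract}

\section{Introduction}

Logistic regression is often fitted with a penalty, in order to
guarantee finite estimates. Let $y_1, \ldots, y_n$ be independent
binomial counts with totals $m_i \ge 1$ and success probabilities
\begin{equation}
  \label{model}
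  \pi_i = G(\eta_i), \qquad \eta_i = x_i^\top \beta, \qquad
  G(\eta) = \frac{e^\eta}{1 + e^\eta} \qquad (i = 1, \ldots, n),
\end{equation}
where $\beta \in \mathbb{R}^p$ and $x_i^\top$ is the $i$th row of the
model matrix $X$. The log-likelihood
$l(\beta) = \sum_i \{y_i \log \pi_i + (m_i - y_i)\log(1 - \pi_i)\}$ is
never positive, and the expected information is
\begin{equation}
  \label{info}
  F(\beta) = X^\top W(\beta) X = \sum_{i = 1}^n m_i\, \omega(\eta_i)\, x_i x_i^\top ,
\end{equation}
where $W(\beta) = \diag\{m_i \omega(\eta_i)\}$ and
$\omega(\eta) = e^\eta/(1 + e^\eta)^2$.

For separated data, $l(\beta)$ has no maximizer \citep{albert}. A common
remedy is to maximize
\begin{equation}
  \label{pen}
  l^\dagger(\beta; a) = l(\beta) + a \log |F(\beta)| \qquad (a > 0).
\end{equation}
The choice $a = 1/2$ gives the reduced-bias estimator of \citet{firth},
who argued informally that it is always finite; \citet{heinze} supported
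that claim numerically. The main theorem of \citet{kf}, their Theorem~1,
states that if $X$ has full rank then $|F(\beta)| \to 0$ along any path
on which a component of $\beta$ diverges. They deduce finiteness for
every $a > 0$, and extend both results to all links for which
$\omega(\eta) \to 0$ as $|\eta| \to \infty$.

Their proof divides the observations according to whether $\eta_i$
converges or diverges, replaces the path by a straight line, and shows
that the rows of $X$ in the first group have deficient rank.
\citet{ogawa} pointed out that existence of a maximizer calls for a bound
that is uniform over directions, and supplied one for the logit, probit
and complementary log-log links. Theirs is the simplest complete proof
that we know. It treats square $X$ first, by minimizing over the unit
sphere, then expands $|F(\beta)|$ by the Cauchy--Binet formula and applies
the square case to each non-singular $p \times p$ submatrix of $X$. That
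expansion also underlies the studies of the Jeffreys prior by
\citet{ibrahim} and \citet{chen}.

The proof in this paper rests instead on the identity
\begin{equation}
  \label{key}
  \beta^\top F(\beta) \beta = \sum_{i = 1}^n m_i\, \eta_i^2\, \omega(\eta_i).
\end{equation}
Each logistic term $\eta_i^2 \omega(\eta_i)$ is at most one, whether
$\eta_i$ is large or small. So one eigenvalue of $F(\beta)$ is
$O(\|\beta\|^{-2})$, while the others stay bounded. There is no need to
find out which linear predictors diverge, or which rows of $X$ are
linearly independent.

\begin{example}
  In a Bradley--Terry model for three teams that meet once each, with
  the third ability fixed at zero, the linear predictors are $\beta_1$,
  $\beta_2$ and $\beta_1 - \beta_2$. Along the path $(r, r + \sin r)$
  both abilities tend to infinity, but $\beta_1 - \beta_2$ oscillates and
  so falls in neither of the two groups above. This has no effect
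  on~(\ref{key}), which is at most $3$. Since $\tr F(\beta) \le 1$, we get
  $|F(\beta)| \le 3/\|\beta\|^2$ for all $\beta \ne 0$.
\end{example}

The ingredients are familiar. The idea that information is lost in the
direction of divergence is present in the proof of \citet{kf}, and the
direction of the parameter plays a special role in analyses of the
logistic information under random designs \citep{ostrovskii, chardon}.
Our contribution is to use $\beta$ itself, in place of a limiting
direction, as the test vector in a Rayleigh quotient. We have not seen
finiteness proved in this way.

Sections~\ref{logit} and~\ref{links} state the results for the logit and
for general links. The proofs are in the Supplementary Material at the
end of the paper. Sections S1--S3 there are the whole proof of the
finiteness theorem; nothing else in the paper is needed for it.

\section{Logistic regression}
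\label{logit}

\subsection{Preamble}

Write $\|\cdot\|$ for the Euclidean norm, and put $N = \sum_i m_i$ and
$T = \sum_i m_i \|x_i\|^2$. Because $e^\eta + e^{-\eta} \ge 2 + \eta^2$,
the logistic weight satisfies
\begin{equation}
  \label{weight}
  \omega(\eta) = \frac{1}{2 + e^\eta + e^{-\eta}} \le \frac{1}{4 + \eta^2}.
\end{equation}

\subsection{Finiteness}

\begin{theorem}
  \label{vanish}
  For every $\beta \ne 0$,
  \[
    |F(\beta)| \le \frac{N (T/4)^{p - 1}}{\|\beta\|^2}.
  \]
  In particular, $|F(\beta)| \to 0$ as $\|\beta\| \to \infty$.
\end{theorem}

\begin{corollary}
  \label{finite}
  If $X$ has full rank and $a > 0$, then $l^\dagger(\beta; a)$ attains
  its supremum over $\mathbb{R}^p$, and its maximizers form a compact set.
\end{corollary}

The proofs are in Sections S1 and S2. If a component of $\beta$ diverges
along a path then so does $\|\beta\|$, so these statements contain
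Theorem~1 and Corollary~1 of \citet{kf}, as well as the uniform versions
in \citet{ogawa}.

\subsection{Shrinkage}

Measuring the eigenvalues of $F(\beta)$ relative to $F(0)$ removes the
constant $T$, and gives a quantitative form of the shrinkage theorem of
\citet[Theorem~2]{kf}. Let
$s(\beta) = (N^{-1}\sum_i m_i \eta_i^2)^{1/2}$ be the root mean square of
the linear predictors, and let
$\bar W(\pi) = \diag\{m_i \bar\omega(\pi_i)\}$ with
$\bar\omega(z) = z(1 - z)$.

\begin{theorem}
  \label{shrink}
  For $X$ of full rank:
  \begin{itemize}
  \item[i)] $|F(\beta)| \le |F(0)|/\{1 + s(\beta)^2/4\}$, so that
    $\beta = 0$ is the only maximizer of $|F(\beta)|$;
  \item[ii)] $\log|X^\top \bar W(\pi) X|$ is a concave function of
    $\pi \in (0, 1)^n$.
  \end{itemize}
\end{theorem}

\begin{corollary}
  \label{bound}
  If $X$ has full rank and $a > 0$, then every maximizer $\tilde\beta$ of
  $l^\dagger(\beta; a)$ satisfies $s(\tilde\beta) < 2^{1 + N/(2a)}$.
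\end{corollary}

The proofs are in Sections S4 and S5. The location of the maximum in i)
is also given by \citet{chen}. Part ii) is due to \citet{kf}, and is
included for completeness. The bound in Corollary~\ref{bound} is large,
but it involves neither the covariates nor the responses, and
Section~\ref{illustration} shows that its exponential rate is the best
possible for such a bound.

\section{Non-logistic link functions}
\label{links}

\subsection{Preamble}

Now let $G: \mathbb{R} \to (0, 1)$ in~(\ref{model}) be any one-to-one
function with a continuous derivative $g$; this includes the twice
differentiable links of \citet{kf}. Expressions~(\ref{info})--(\ref{key})
remain valid, with the continuous weight function
$\omega = g^2/\{G(1 - G)\}$.

\subsection{Finiteness}

\begin{theorem}
  \label{general}
  If $\omega(\eta) \to 0$ as $|\eta| \to \infty$, then
  $|F(\beta)| \to 0$ as $\|\beta\| \to \infty$, and
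  Corollary~\ref{finite} continues to hold.
\end{theorem}

The proof, in Section S3, needs no rate of decay for $\omega$, since it
is enough that~(\ref{key}) be $o(\|\beta\|^2)$. For the probit, log-log,
complementary log-log and cauchit links, $\eta^2\omega(\eta)$ is in fact
bounded, and the proof of Theorem~\ref{vanish} applies with only its
constants changed.

\subsection{Shrinkage}

The extensions of the shrinkage theorem in \citet[\S~3.3]{kf} can be read
from Section S4. Suppose that $X$ has full rank, and let
$\bar\omega = \omega \circ G^{-1}$. If $\bar\omega$ is largest at $z_0$,
then $X^\top \bar W(\pi) X$ has eigenvalues in $[0, 1]$ relative to its
value at $\pi = (z_0, \ldots, z_0)^\top$, so its determinant is largest
there. If $\bar\omega$ is concave, then it is positive on $(0, 1)$ and
the proof of Theorem~\ref{shrink} ii) is unchanged.

\section{Illustration}
\label{illustration}

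The following separated data nearly attain the bound in
Corollary~\ref{bound}. Fix $a > 0$, put $k = N - 1$, and define
$\delta > 0$ by $a \log(\delta^2/4) = 3 - k \log 2$. Let $k \ge 1$ be
large enough that $k\delta^2 \le 1$. Take the logit link with $p = 1$,
$n = 2$, $(x_1, y_1, m_1) = (1, 1, 1)$ and
$(x_2, y_2, m_2) = (\delta, k, k)$. Then
\[
  l^\dagger(\beta; a) = \log G(\beta) + k \log G(\delta\beta)
  + a \log\{\omega(\beta) + k \delta^2 \omega(\delta\beta)\}.
\]
The first and third terms are negative, and $\log G(t) \le t/2 - \log 2$
by concavity. Hence $l^\dagger(\beta; a) \le 1/2 - k \log 2$ whenever
$\beta \le 1/(k\delta)$. At $\beta = (\log k)/\delta$, the first two terms
are each at least $-1$, and
$k\,\omega(\delta\beta) = k^2/(k + 1)^2 \ge 1/4$, so
\[
  l^\dagger(\beta; a) \ge -2 + a\log(\delta^2/4) = 1 - k \log 2.
\]
Every maximizer therefore exceeds $1/(k\delta)$, and
\[
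  s(\tilde\beta) \ge N^{-1/2}\tilde\beta \ge c_a N^{-3/2}\, 2^{N/(2a)},
\]
where $c_a > 0$ depends only on $a$.

\section{Concluding remarks}

The short argument gives up something in the rate of decay. For a fixed
design and the logit link, the Cauchy--Binet expansion shows that
$|F(\beta)|$ decays exponentially in $\|\beta\|$ \citep{ogawa}, whereas
Theorem~\ref{vanish} gives an inverse square. The rate is immaterial for
finiteness, but ours is too slow to establish propriety of the prior.

On the other hand, the argument does not depend on $F(\beta)$ being a sum
of rank-one terms. Consider any exponential family with probabilities
$h(y) q(y)$ on a finite set, where $h > 0$ and
$q(y) = \exp\{\beta^\top t(y) - \psi(\beta)\}$. The information
$F(\beta) = \var\{t(Y)\}$ has bounded trace, and
\[
  \beta^\top F(\beta)\beta = \var\{\log q(Y)\}
  \le \sum_y h(y)\, q(y) \{\log q(y)\}^2 .
\]
The sum is bounded in $\beta$, because $0 < q(y) \le 1/h(y)$. The
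reasoning of Sections S1 and S2 thus gives
$|F(\beta)| = O(\|\beta\|^{-2})$, and finite penalized estimates whenever
$F(0)$ is non-singular. Multinomial and conditional logistic regression
are both of this form.

\section*{Supplementary material}

\subsection*{S1 \quad Proof of Theorem~\ref{vanish}}

Let $K = \sup \omega$. The eigenvalues of $F(\beta)$ are non-negative,
each is at most $\tr F(\beta) \le KT$, and the smallest is at most the
Rayleigh quotient $\beta^\top F(\beta)\beta/\|\beta\|^2$. Multiplying them
and using~(\ref{key}),
\begin{equation}
  \label{main}
  |F(\beta)| \le \frac{(KT)^{p - 1}}{\|\beta\|^2}
  \sum_{i = 1}^n m_i\, \eta_i^2\, \omega(\eta_i). \tag{S1}
\end{equation}
By~(\ref{weight}), $K = 1/4$ and $\eta^2\omega(\eta) \le 1$, so the sum is
at most $N$. \qed

\subsection*{S2 \quad Proof of Corollary~\ref{finite}}

The penalized likelihood $e^{l(\beta)} |F(\beta)|^a$ is continuous. It is
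positive at $\beta = 0$ because $X$ has full rank, and it tends to zero as
$\|\beta\| \to \infty$ by Theorem~\ref{vanish}, because $l(\beta) \le 0$.
Such a function attains its supremum, and does so on a closed and bounded
set. \qed

\subsection*{S3 \quad Proof of Theorem~\ref{general}}

As $\omega$ is continuous and vanishes at infinity, $K = \sup\omega$ is
finite and~(\ref{main}) holds. Given $\epsilon > 0$, choose $c$ such that
$\omega(\eta) \le \epsilon$ for $|\eta| > c$. Then
$\eta^2\omega(\eta) \le Kc^2 + \epsilon\eta^2$ for all $\eta$. Since
$\sum_i m_i \eta_i^2 \le T\|\beta\|^2$, inequality~(\ref{main}) gives
\[
  |F(\beta)| \le (KT)^{p - 1}\left(\frac{NKc^2}{\|\beta\|^2} + \epsilon T\right).
\]
Let $\|\beta\| \to \infty$ and then $\epsilon \to 0$ to obtain the first
claim.

For the second, Section S2 applies with the origin replaced by any point
at which $|F(\beta)| > 0$. The origin itself serves if $g(0) \ne 0$, as
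for all the usual links. In general, $g$ vanishes on no interval because
$G$ is one-to-one. So the sets $\{\beta : g(x_i^\top\beta) \ne 0\}$, for
$x_i \ne 0$, are open and dense, and any point of their intersection
serves. \qed

\subsection*{S4 \quad Proof of Theorem~\ref{shrink}}

For i), let $\beta \ne 0$ and write $s = s(\beta)$, which is positive as
$X$ has full rank. Since $0 \le \omega \le \omega(0)$, the eigenvalues of
$F(0)^{-1/2} F(\beta) F(0)^{-1/2}$ lie in $[0, 1]$. Their product is at
most the smallest of them, and hence at most the Rayleigh quotient at
$F(0)^{1/2}\beta$. Therefore
\[
  \frac{|F(\beta)|}{|F(0)|}
  \le \frac{\beta^\top F(\beta)\beta}{\beta^\top F(0)\beta}
  \le \frac{4}{N s^2}\sum_{i = 1}^n \frac{m_i\eta_i^2}{4 + \eta_i^2}
  \le \frac{4}{4 + s^2},
\]
by~(\ref{key}), (\ref{weight}) and Jensen's inequality for the concave
function $u/(4 + u)$ on $u \ge 0$.

For ii), we use the standard variational form of the log-determinant. If
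$A$ and $B$ are positive definite, then applying
$\log\lambda \le \lambda - 1$ to the eigenvalues of $B^{-1}A$ gives
$\log|A| \le \log|B| - p + \tr(B^{-1}A)$, with equality at $B = A$. So
\[
  \log|X^\top \bar W(\pi) X|
  = \min_{B}\Big\{\log|B| - p
  + \sum_{i = 1}^n m_i\, \bar\omega(\pi_i)\, x_i^\top B^{-1} x_i\Big\},
\]
where $B$ ranges over the positive definite matrices. This is a minimum of
concave functions of $\pi$, and so is concave. \qed

\subsection*{S5 \quad Proof of Corollary~\ref{bound}}

Since $l(0) = -N\log 2$ and $l(\tilde\beta) \le 0$,
Theorem~\ref{shrink} i) gives
\[
  0 \le l^\dagger(\tilde\beta; a) - l^\dagger(0; a)
  \le N \log 2 - a \log\{1 + s(\tilde\beta)^2/4\}.
\]
Hence $s(\tilde\beta)^2/4 < 2^{N/a}$. \qed

\end{document}
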